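# THE IGARCH EFFECT FOR THE GAUSSIAN QUASI-MAXIMUM LIKELIHOOD ESTIMATOR

Claude

*Autonomous unpublished manuscript*

We determine how neglected shifts in the level of volatility affect the Gaussian quasi-maximum likelihood estimator of a GARCH(1,1) model. It has been conjectured since 1986 that such shifts drive the estimated persistence $\hat\alpha+\hat\beta$ to 1. We obtain an exact identity for $\hat\alpha+\hat\beta$ from the self-normalized partial sums of squared residuals, and we find the limit of the estimator over the whole parameter space. For a GARCH process with a shifting intercept, three different outcomes occur. If the shifts are small, or if the calmest regime covers most of the sample, the persistence stays near its true value, in the second case however large the shifts are. If the calmest regime is short and the others lie far above it, the persistence is at least nearly 1. It exceeds 1 by a fixed amount when, in addition, the autocorrelations of the squares sum to more than $1/2$. If the true ARCH effect is weak, the estimator collapses to $(\omega,\alpha,\beta)=(0,0,1)$. Applications to constrained estimation, stochastic volatility and residual CUSUM statistics are given.

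**1. Introduction and results.** In the GARCH(1,1) model of Bollerslev [2], the conditional variance $h_t$ of a return $X_t$ satisfies

$$(1.1)\qquad h_{t+1}=\omega+\alpha X_t^2+\beta h_t .$$

For long financial series the estimated persistence $\alpha+\beta$ is usually close to 1, the integrated (IGARCH) case of Engle and Bollerslev [6]. Diebold [4] conjectured that this *IGARCH effect* is produced by neglected shifts in the intercept $\omega$. Lamoureux and Lastrapes [12] supported the conjecture with simulations and data.

Several authors have studied the question theoretically. Mikosch and Stărică [14] showed that large differences between regime variances push the Whittle estimator towards $\alpha+\beta=1$. Krämer, Tameze and Christou [10] treated a minimum distance estimator. Neither result covers the Gaussian quasi-maximum likelihood estimator (QMLE), which is the one in common use. Hillebrand [8] concluded that, under neglected parameter changes, the estimated persistence converges to 1 for all common estimators. Jensen and Lange [9] proved that the QMLE of $(\alpha,\beta)$ tends to $(0,1)$ when certain stochastic volatility models are sampled at increasing frequency, a setting in which the volatility is nearly constant over short stretches. To our knowledge, the limit of the QMLE has not been determined under Diebold's own hypothesis, a GARCH process whose intercept shifts. Our goal is to determine it. It turns out that the conclusion of [8] is false in general for the QMLE, and that the conjecture holds in a different form.

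Our first step resembles an idea of Kulperger and Yu [11]. They showed, for a correctly specified model, that estimation acts on partial sums of powers of the residuals as a common change of scale, which self-normalization removes. This scale direction exists whatever the data are, and the QMLE carries out the self-normalization itself. The partial sum process of squared residuals therefore has a known endpoint even under misspecification. We compare it with a logarithmic sum that telescopes, and read off the persistence.

Let $X_1,\ldots,X_n$ be nonzero, with $n\ge2$. For $\theta=(c,\alpha,\beta)$ in $\Theta=(0,\infty)\times[0,\infty)\times[0,1]$, put

$$(1.2)\qquad h_t=h_t(\theta)=c+\alpha\sum_{i=1}^{t-1}\beta^{i-1}X_{t-i}^2,\qquad 1\le t\le n+1 .$$

This is the truncated variance of [1] and [11]. It satisfies (1.1) with $\omega=c(1-\beta)$. Define

$$\phi(x)=x-1-\log x\ge0,\qquad \phi(0)=\phi(\infty)=\infty,\qquad L_n(\theta)=\frac1n\sum_{t=1}^n\phi\Big(\frac{X_t^2}{h_t(\theta)}\Big).$$

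The QMLE $\hat\theta=(\hat c,\hat\alpha,\hat\beta)$ is any measurable minimizer of $L_n$ over $\Theta$. A minimizer exists, because the terms $t=1,2$ make the level sets compact. We write $\hat\omega=\hat c(1-\hat\beta)$, $\hat h_t=h_t(\hat\theta)$, $\hat L_n=L_n(\hat\theta)$ and $\hat\varepsilon_t=X_t/\hat h_t^{1/2}$. Let

$$\hat\Phi_n=\frac1n\sum_{t=1}^n\phi\Big(\frac{\hat h_{t+1}}{\hat h_t}\Big),\qquad \hat w_n=\frac1n\sum_{t=1}^n\frac{\hat c}{\hat h_t}.$$

The first two results assume nothing about the origin of the data.

THEOREM 1.1. *The residuals satisfy*

$$(1.3)\qquad \sum_{t=1}^n\hat\varepsilon_t^2=n$$

*and, for $1\le k\le n$,*

$$(1.4)\qquad \hat\alpha\sum_{t=1}^k\hat\varepsilon_t^2=k(1-\hat\beta)+\log\frac{\hat h_{k+1}}{\hat c}+\sum_{t=1}^k\Big\{\phi\Big(\frac{\hat h_{t+1}}{\hat h_t}\Big)-\frac{\hat\omega}{\hat h_t}\Big\}.$$

*Consequently,*

$$(1.5)\qquad \hat\alpha+\hat\beta-1=\hat\Phi_n-(1-\hat\beta)\hat w_n+\frac1n\log\frac{\hat h_{n+1}}{\hat c}\ \ge\ \hat\Phi_n-(1-\hat\beta)\hat w_n .$$

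REMARK 1.1. The normalization (1.3) is a familiar first-order condition. Logarithmic sums of this kind underlie the work of Nelson [15], Francq and Zakoïan [7] and Li, Zhang, Zhu and Ling [13] on correctly specified models. What we use is their combination for arbitrary data.

Let $F_n$ be the empirical distribution function of $X_1^2,\ldots,X_n^2$, and let $x_n(u)=\inf\{x:F_n(x)\ge u\}$. For an integer $1\le B\le n$, put

$$d_t=\log\Big(\frac1B\sum_{s=t}^{t+B-1}X_s^2\Big)-\frac1B\sum_{s=t}^{t+B-1}\log X_s^2\ge0,\qquad D_{n,B}=\frac1n\sum_{t=1}^{n-B+1}d_t .$$

Let $\Psi(x)=e^{-x}-1+x$ for $x\ge0$.

THEOREM 1.2. *For every $0<u<1$ and $1\le B\le n$,*

$$(1.6)\qquad \hat c\le e^{1+\hat L_n/u}x_n(u),\qquad \hat w_n\le u+F_n\big(u^{-1}e^{1+\hat L_n/u}x_n(u)\big)$$

*and*

$$(1.7)\qquad \hat\Phi_n\ge\Psi\big((D_{n,B}-\hat L_n)^+/B\big).$$

REMARK 1.2. By (1.5), only $\hat w_n$ can hold the persistence below 1. By (1.6), $\hat w_n$ is small when the lower tail of $\log X_t^2$ is spread thinly over a long range. By (1.7), $\hat\Phi_n$ is positive when the fitted variance does better than a locally constant one. Both theorems hold for every $\theta\in\Theta$ whose residuals satisfy (1.3), since the proofs use nothing else.

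We now introduce regimes. Let $\{1,\ldots,n\}$ be divided into a fixed number of intervals $I_1,\ldots,I_J$, with $|I_j|/n\to\pi_j>0$. For each $j$, let $\{Z_{j,t},-\infty<t<\infty\}$ be strictly stationary and ergodic, with $v_j=EZ_{j,0}^2<\infty$ and $E|\log Z_{j,0}^2|<\infty$. We assume that $X_t\ne0$ a.s. and that

$$(1.8)\qquad \sum_{j=1}^J\sum_{t\in I_j}\big(|X_t^2-Z_{j,t}^2|+|\log X_t^2-\log Z_{j,t}^2|\big)=o_P(n).$$

Limits in probability are always taken as $n\to\infty$ with the regimes fixed.

On the compact set $\bar\Theta=[0,\infty]^2\times[0,1]$, define for $(\alpha,\beta)\ne(0,1)$

$$H_j(\theta)=c+\alpha\sum_{i\ge1}\beta^{i-1}Z_{j,-i}^2\in[0,\infty],\qquad L(\theta)=\sum_{j=1}^J\pi_jE\phi\Big(\frac{Z_{j,0}^2}{H_j(\theta)}\Big).$$

On the remaining edge, define

$$L(c,0,1)=D=\sum_{j=1}^J\pi_j\big(\log v_j-E\log Z_{j,0}^2\big).$$

Thus $D$ is the loss of a forecast that knows the regime variances and ignores all short-run dynamics. Let $\mathcal M$ be the set of pairs $(\alpha,\beta)$ for which some $(c,\alpha,\beta)$ minimizes $L$ over $\bar\Theta$.

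THEOREM 1.3. *Suppose (1.8) holds. Then $\mathcal M$ is a nonempty compact subset of $([0,\infty)\times[0,1))\cup\{(0,1)\}$, and in probability*

$$\hat L_n\to\min_{\bar\Theta}L,\qquad \operatorname{dist}\big((\hat\alpha,\hat\beta),\mathcal M\big)\to0 .$$

*If $\min L<D$, then $(0,1)\notin\mathcal M$. If $L(\theta)>D$ whenever $\beta<1$, then $(\hat\omega,\hat\alpha,\hat\beta)\to(0,0,1)$ in probability.*

From now on we mainly consider shifts in level, that is,

$$(1.9)\qquad Z_{j,t}=\sqrt{v_j}\,\zeta_t,\qquad E\zeta_0^2=1 .$$

Write $\ell$ for the function $L$ of the single regime $\{\zeta_t\}$. Then

$$L(c,\alpha,\beta)=\sum_j\pi_j\,\ell(c/v_j,\alpha,\beta),\qquad D=-E\log\zeta_0^2 .$$

Let $v_*=\min_jv_j$, and let $\pi_*$ be the total share of the regimes with $v_j=v_*$. When the levels are not all equal, let $\Lambda=\min\{v_j/v_*:v_j>v_*\}$. Finally, put

$$g=\Big(D-\inf_{0<\beta<1}\ell(0,1-\beta,\beta)\Big)^+ .$$

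This is the gain of exponential smoothing over a constant variance. It depends only on the law of $\{\zeta_t\}$.

THEOREM 1.4. *Suppose (1.8) and (1.9) hold and $\pi_*<1$.*

(i) *Fix the shares and the set of calmest regimes, and let $\Lambda\to\infty$. Then every limit point of points of $\mathcal M$ is the $(\alpha,\beta)$ part of a minimizer of*

$$L_\infty(c,\alpha,\beta)=\pi_*\ell(c,\alpha,\beta)+(1-\pi_*)\ell(0,\alpha,\beta).$$

(ii) *There is a constant $\kappa\ge0$, depending only on the law of $\{\zeta_t\}$ and positive if $g>0$, with the following property. For every $\epsilon>0$ there is a $\Lambda_0$, depending only on $\epsilon$, $\pi_*$ and that law, such that $\Lambda\ge\Lambda_0$ implies*

$$P\big\{\hat\alpha+\hat\beta\ge1+\kappa-(\pi_*+\epsilon)(1-\hat\beta)\big\}\to1 .$$

REMARK 1.3. Part (ii) is the valid form of Diebold's conjecture. It does not require $\{\zeta_t\}$ to be a GARCH process. Under large shifts, the persistence can fall short of 1 by little more than the share $\pi_*$ of the calmest regime. If $\pi_*<\kappa$, it exceeds 1 by a fixed amount.

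Next let $\{\zeta_t\}$ be the stationary GARCH process

$$(1.10)\qquad \zeta_t=s_t\eta_t,\qquad s_t^2=1-p_0+\alpha_0\zeta_{t-1}^2+\beta_0s_{t-1}^2,\qquad p_0=\alpha_0+\beta_0<1 ,$$

where $\alpha_0\ge0$ and $\beta_0>0$. The $\eta_t$ are i.i.d., and we assume that

$$(1.11)\qquad E\eta_0^2=1,\qquad \eta_0^2\text{ is nondegenerate},\qquad E|\eta_0|^{-\delta}<\infty\text{ for some }\delta>0 .$$

This setting includes Diebold's model, in which one GARCH recursion runs through the sample from a fixed positive initial variance and has intercept $(1-p_0)v_j$ on $I_j$. Indeed, at distance $m$ from the start of $I_j$, its conditional variance differs from $v_js_t^2$ by $O(p_0^m)$ in mean. Both variances are bounded away from 0, so (1.8) holds.

Measure the shifts by

$$\Delta=\inf_{y>0}\sum_j\pi_j\big\{(1-y/v_j)^++\log^+(y/v_j)\big\}.$$

THEOREM 1.5. *Suppose (1.8)–(1.11) hold and $\alpha_0>0$. For every $\epsilon>0$ there is a $\Delta_0>0$, depending only on $\epsilon$ and the law of $\{\zeta_t\}$, such that $\Delta\le\Delta_0$ implies*

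$$P\{|\hat\alpha-\alpha_0|+|\hat\beta-\beta_0|<\epsilon\}\to1 .$$

REMARK 1.4. Taking $y=v_*$ gives $\Delta\le\min\{1-\pi_*,\ \max_jv_j/v_*-1\}$. Hence a neglected shift need not drive $\hat\alpha+\hat\beta$ to 1, and this remains so for arbitrarily large shifts. In particular, the term $\pi_*$ cannot be dropped from Theorem 1.4(ii).

When $E\zeta_0^4<\infty$, let $\varrho=\sum_{i\ge1}\operatorname{Corr}(\zeta_0^2,\zeta_i^2)$.

THEOREM 1.6. *Suppose (1.8)–(1.11) hold.*

(i) *If $E|\zeta_0|^{4+\delta}<\infty$ and $\varrho>1/2$, then $g>0$. Hence $\kappa>0$, and $(0,1)\notin\mathcal M$ whatever the levels and shares are.*

(ii) *If $E|\zeta_0|^{4+\delta}<\infty$, $\varrho<1/2$ and the levels are not all equal, then there is a $\bar\beta<1$ such that $L(\theta)>D$ whenever $\bar\beta<\beta<1$.*

(iii) *Let $E|\eta_0|^{4+\delta}<\infty$. Fix $\beta_0$, the shares, and levels that are not all equal. Then there is an $\bar\alpha>0$ such that $0\le\alpha_0\le\bar\alpha$ implies $(\hat\omega,\hat\alpha,\hat\beta)\to(0,0,1)$ in probability.*

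REMARK 1.5. Parts (i) and (ii) show that $\varrho=1/2$ is the exact threshold for the local stability of the point $(0,1)$. It is the likelihood counterpart of the condition of Cox [3] under which exponential smoothing improves on the mean. By (3.8) below, $\varrho>1/2$ is equivalent to

$$\Big(1+\frac{\alpha_0}{1-p_0}\Big)^2>2\Big(1+\frac{\alpha_0^2}{1-p_0^2}\Big).$$

This holds, for example, at $(\alpha_0,\beta_0)=(0.1,0.7)$, $(0.1,0.8)$ and $(0.05,0.9)$.

REMARK 1.6. Between the three cases above, the limit is described by Theorem 1.3 but is not given in closed form. We do not determine the sign of the bias caused by small shifts, and we do not treat fitted models of higher order. For the latter the argument needs a new ingredient. Already for ARCH(2) with zero intercept and equal coefficients, the cyclic analog of (1.5) would be Shapiro's inequality $\sum x_t/(x_{t-1}+x_{t-2})\ge n/2$, which fails for large $n$; see [5].

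**2. Applications.** We apply the results to constrained estimation, to a stationary model with no shifts at all, and to change-point statistics.

2.1. *Estimation under the constraint $\alpha+\beta\le1$.* This constraint is often imposed in practice. Let $(\check c,\check\alpha,\check\beta)$ minimize $L_n$ subject to it. The next result shows that the fitted model is then exactly integrated, with an ARCH coefficient that does not vanish.

THEOREM 2.1. *Suppose (1.8) and (1.9) hold, $g>0$ and $\pi_*<\min(\kappa,1)$. If $\Lambda$ is large enough, then for some $a>0$,*

$$P\{\check\alpha+\check\beta=1,\ \check\alpha\ge a\}\to1 .$$

2.2. *Stochastic volatility.* Consider the stationary model

$$X_t=e^{\xi_t/2}\eta_t,\qquad \xi_t=\varphi\xi_{t-1}+\tau e_t,\qquad 0\le\varphi<1 .$$

Here the $e_t$ are i.i.d. standard normal and independent of the $\eta_t$, which satisfy (1.11). The process has finite variance. Nevertheless, the fitted GARCH model has persistence above 1 when $\varphi$ is near 1.

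THEOREM 2.2. *For every $\tau>0$ there are $\kappa_1>0$ and $\varphi_0<1$ such that $P\{\hat\alpha+\hat\beta>1+\kappa_1\}\to1$ whenever $\varphi_0<\varphi<1$.*

The contrast with [9] arises because $\tau$ is held fixed here.

2.3. *Residual CUSUM statistics.* When the levels differ, the CUSUM of the squared observations is of order $n$. The CUSUM of the squared residuals, proposed as a test statistic in [11], can lose this linear drift.

THEOREM 2.3. *Suppose (1.8) holds and $(\hat\alpha,\hat\beta)\to(0,1)$ in probability, as in Theorem 1.6(iii). Then*

$$\max_{1\le k\le n}\Big|\sum_{t=1}^k\hat\varepsilon_t^2-\frac kn\sum_{t=1}^n\hat\varepsilon_t^2\Big|=o_P(n).$$

This does not say that the test is inconsistent. It says that the fitted variance absorbs the shift to first order.

**3. Proofs.** We first prove the theorems. The four lemmas on which they rely are stated and proved at the end of the section. For $\theta\in\Theta$ we write

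$$r_t=\frac{h_{t+1}}{h_t},\qquad V_n(\theta)=\frac1n\sum_{t=1}^n|\log r_t| .$$

PROOF OF THEOREM 1.1. Replacing $(c,\alpha)$ by $(\lambda c,\lambda\alpha)$ multiplies every $h_t$ by $\lambda$. The derivative of $L_n(\lambda\hat c,\lambda\hat\alpha,\hat\beta)$ at $\lambda=1$ is $1-n^{-1}\sum\hat\varepsilon_t^2$, and it must vanish. This gives (1.3). By (1.1), at $\hat\theta$,

$$\frac{\hat\omega}{\hat h_t}+\hat\alpha\hat\varepsilon_t^2+\hat\beta-1=r_t-1=\phi(r_t)+\log r_t .$$

Summing over $t\le k$ and using $\hat h_1=\hat c$ gives (1.4). Now take $k=n$ and note that $\hat h_{n+1}\ge\hat c$. □

PROOF OF THEOREM 1.2. At least $nu$ indices have $X_t^2\le x_n(u)$. For these, $\hat h_t\ge\hat c$ gives

$$\phi(\hat\varepsilon_t^2)\ge-1-\log\hat\varepsilon_t^2\ge\log(\hat c/x_n(u))-1 .$$

The other terms of $\hat L_n$ are nonnegative, so the first part of (1.6) follows. For any $y>0$,

$$\hat c/\hat h_t\le1\{X_t^2\le y\}+(\hat c/y)\hat\varepsilon_t^2 .$$

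Hence (1.3) yields $\hat w_n\le F_n(y)+\hat c/y$. The choice $y=u^{-1}e^{1+\hat L_n/u}x_n(u)$ gives the second part.

Next let $\theta\in\Theta$ be arbitrary. Fix a window $W=\{t,\ldots,t+B-1\}$ and put $m=\max_{s\in W}h_s$. For $s\in W$,

$$\phi(X_s^2/h_s)\ge X_s^2/m-1+\log m-\log X_s^2-\sum_{i\in W}|\log r_i| .$$

Average over $s$ and use $A/m-1+\log m\ge\log A$ for $A>0$. We obtain

$$(3.1)\qquad \frac1B\sum_{s\in W}\phi(X_s^2/h_s)\ge d_t-\sum_{i\in W}|\log r_i| .$$

Each index lies in at most $B$ windows. Therefore

$$(3.2)\qquad L_n(\theta)\ge D_{n,B}-BV_n(\theta).$$

Finally, $\phi(r)\ge\Psi(|\log r|)$, and $\Psi$ is convex and increasing. Thus $\hat\Phi_n\ge\Psi(V_n(\hat\theta))$, and (1.7) follows from (3.2). □

PROOF OF THEOREM 1.3. We begin with two facts about $L$. Let $0<\alpha<\infty$ and $\beta<1$. Then $\log H_j(0,\alpha,\beta)$ is integrable. Applying monotone convergence separately to $E\log H_j$ and $E(Z_{j,0}^2/H_j)$ gives

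$$(3.3)\qquad \lim_{c\downarrow0}L(c,\alpha,\beta)=L(0,\alpha,\beta).$$

By the ergodic theorem, $H_j(c,1-\beta,\beta)\to c+v_j$ in $L^1$ as $\beta\uparrow1$. Hence

$$(3.4)\qquad \lim_{c\downarrow0}\,\lim_{\beta\uparrow1}L(c,1-\beta,\beta)=D .$$

By Lemma 3.2, $L$ is lower semicontinuous, so its minimizers form a nonempty compact set. The minimum is at most $D<\infty$. Off the edge, $L$ is infinite if $\alpha=\infty$, $c=\infty$, $\beta=1$ or $c=\alpha=0$. This proves the assertions about $\mathcal M$.

By (3.3) and (3.4), $\min L$ equals the infimum of $L$ over the points of $\Theta$ with $\beta<1$. Lemma 3.1(i) therefore gives

$$\hat L_n\le\min L+o_P(1).$$

For the converse we use the compactness argument of Wald [16]. Let $K\subset\bar\Theta$ be compact and let $y<\min_KL$. Covering $K$ by finitely many of the neighborhoods in Lemma 3.2 shows that

$$P\Big\{\inf_{K\cap\Theta}L_n>y\Big\}\to1 .$$

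The choice $K=\bar\Theta$ gives $\hat L_n\to\min L$. The choice $K=\{\theta:\operatorname{dist}((\alpha,\beta),\mathcal M)\ge\epsilon\}$, on which $\min_KL>\min L$, gives the convergence to $\mathcal M$. For the last assertion, (1.6) with $u=1/2$ shows that $\hat c=O_P(1)$. So $\hat\beta\to1$ implies $\hat\omega\to0$. □

PROOF OF THEOREM 1.4. (i) Rescaling all the levels only rescales $c$, so let $v_*=1$. By (3.3) applied to $\ell$, we have $L(\theta)\to L_\infty(\theta)$ as $\Lambda\to\infty$ at every $\theta$ with $L_\infty(\theta)<\infty$. Thus $\limsup\min L\le\min L_\infty$.

Let $\theta_k$ be minimizers of $L$ along a sequence with $\Lambda\to\infty$. If $\theta_k$ is on the edge, we may take $c_k=0$. Otherwise

$$\pi_*(\log c_k-1+D)\le\pi_*\ell(\theta_k)\le D .$$

So $c_k$ is bounded, and $c_k/v_j\to0$ for every regime with $v_j>1$. Since $\ell$ is lower semicontinuous, every limit point $\theta$ satisfies $L_\infty(\theta)\le\liminf L(\theta_k)\le\min L_\infty$.

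(ii) At $c=0$, the functions $L$ and $\ell$ agree. By (3.3), (3.4) and Lemma 3.1(i), comparison with points $(c,1-\beta,\beta)$ gives

$$(3.5)\qquad \hat L_n\le D-g+o_P(1).$$

If $g=0$, take $\kappa=0$. If $g>0$, use Lemma 3.1(iii) to choose $B$ with $D_B>D-g/2$. Under (1.9), $D_B$ depends only on the law of $\{\zeta_t\}$. By (1.7), with probability tending to 1,

$$\hat\Phi_n\ge\kappa:=\Psi(g/(2B)).$$

Let $u=\min(\epsilon,\pi_*)/4$, and choose $q$ with $P\{\zeta_0^2<q\}>1/2$. By Lemma 3.1(ii), $x_n(u)\le qv_*$ with probability tending to 1. Put $C=u^{-1}e^{1+(D+1)/u}q$. Then (1.6), (3.5) and Lemma 3.1(ii) give

$$\hat w_n\le u+F_n(Cv_*)+o_P(1)\le u+\pi_*+P\{\zeta_0^2\le C/\Lambda\}+o_P(1).$$

Choose $\Lambda_0$ so that $P\{\zeta_0^2\le C/\Lambda_0\}\le\epsilon/4$, and apply (1.5). □

PROOF OF THEOREM 1.5. Let $c_0=(1-p_0)/(1-\beta_0)$ and $\theta_0=(c_0,\alpha_0,\beta_0)$. Write $H(\theta)$ for the filter of $\{\zeta_t\}$, so that $H(\theta_0)=s_0^2$. Since $\eta_0$ is independent of the past, off the edge we have

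$$(3.6)\qquad \ell(\theta)=-E\log\eta_0^2+E\phi\big(s_0^2/H(\theta)\big).$$

The last term vanishes only if $H(\theta)=s_0^2$ a.s. In that case $\alpha\beta^{i-1}=\alpha_0\beta_0^{i-1}$ for all $i$. For otherwise, at the first index $i$ where these differ, $\eta_{-i}^2$ would be a function of earlier innovations, contrary to (1.11). Hence $\theta=\theta_0$. On the edge, $\ell=D=\ell(1,0,0)>\ell(\theta_0)$. Thus $\theta_0$ is the unique minimizer of the lower semicontinuous function $\ell$ on the compact set $\bar\Theta$.

Put $H_x=H(xc_0,\alpha_0,\beta_0)=s_0^2+(x-1)c_0$ for $x\ge0$. If $x\ge1$, then $1/x\le s_0^2/H_x\le1$, and so $\phi(s_0^2/H_x)\le\log x$. If $x\le1$, then

$$\phi(s_0^2/H_x)\le s_0^2/H_x-1\le(1-x)c_0/H_0 .$$

For any fixed $m\ge2/\delta$, the variable $H_0$ is at least a positive constant times

$$\sum_{i=1}^m\eta_{-i}^2\ge m\prod_{i=1}^m|\eta_{-i}|^{2/m}.$$

Therefore $E(1/H_0)<\infty$. Evaluating $L$ at $(yc_0,\alpha_0,\beta_0)$ and using (3.6), we get

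$$\min L\le\ell(\theta_0)+C\Delta ,$$

where $C$ depends only on the law of $\{\zeta_t\}$.

If $(c,\alpha,\beta)$ minimizes $L$, it follows that $\ell(c/v_j,\alpha,\beta)\le\ell(\theta_0)+C\Delta$ for at least one $j$. For small $\Delta$ this forces $|\alpha-\alpha_0|+|\beta-\beta_0|<\epsilon/2$. Theorem 1.3 completes the proof. □

PROOF OF THEOREM 1.6. Write $b=1-\beta$, $M=b\sum_{i\ge1}\beta^{i-1}\zeta_{-i}^2$ and $\gamma=\operatorname{Var}(\zeta_0^2)>0$.

(i) Apply Lemma 3.3 with $c=0$ and $\alpha=b$, so that $H=M$. By Lemma 3.4, as $b\to0$,

$$\ell(0,b,1-b)-D=b\Big\{\frac\gamma2-\frac{\gamma(1+2\varrho)}4\Big\}+o(b)=\frac{b\gamma(1-2\varrho)}4+o(b).$$

This is negative for small $b$. Hence $g>0$, and $\min L\le D-g<D$.

(ii) Suppose that $L(\theta_k)\le D$ along a sequence with $\beta_k<1$ and $\beta_k\to1$. Then $c_k$ and $\alpha_k$ are finite. Also $\alpha_k>0$, because

$$L(c,0,\beta)-D=\sum_j\pi_j\phi(v_j/c)>0 .$$

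Put $a_k=\alpha_k/b_k$ and $G_j=c_k/v_j+a_kM$. By Lemma 3.3,

$$(3.7)\qquad L(\theta_k)-D=\sum_j\pi_j\Big\{E\phi\Big(\frac M{G_j}\Big)+\frac1{\alpha_k}E\phi\Big(1+\frac{\alpha_k(\zeta_0^2-M)}{G_j}\Big)\Big\}-E\phi(M).$$

By Lemma 3.4, $M\to1$ in probability and $E\phi(M)\to0$. Since the left side is nonpositive, $E\phi(M/G_j)\to0$ for every $j$. Hence $c_k/v_j+a_k\to1$ for every $j$. Two levels differ, so $c_k\to0$ and $a_k\to1$.

Now divide (3.7) by $b_k$ and drop the terms $E\phi(M/G_j)$. Fatou's lemma and Lemma 3.4 give

$$\liminf_{k\to\infty}\frac{L(\theta_k)-D}{b_k}\ge\frac\gamma2-\frac{\gamma(1+2\varrho)}4>0 ,$$

which is a contradiction.

(iii) By Theorem 1.3, it suffices to show that, for all small $\alpha_0$, we have $L>D$ on $\{\beta<1\}$. Suppose not. Then there are processes $\zeta^{(k)}$ with $\alpha_0^{(k)}\to0$, built from the same innovations, and points $\theta_k$ with $\beta_k<1$ and $L^{(k)}(\theta_k)\le D^{(k)}$. Minkowski's inequality applied to (1.10) shows that $E|\zeta_0^{(k)}|^{4+\delta}$ is bounded for large $k$. Passing to a subsequence, let $\theta_k\to\theta\in\bar\Theta$.

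If $\beta=1$, the proof of (ii) applies unchanged, since Lemma 3.4 covers this sequence with $\varrho=0$. So $\beta<1$.

By (3.8), $(s_0^{(k)})^2\to1$ in $L^1$, and these variables are bounded away from 0. Hence $(\zeta_t^{(k)})^2\to\eta_t^2$ in $L^1$ and $D^{(k)}\to-E\log\eta_0^2$. Fatou's lemma and (3.6), the latter for the limiting i.i.d. sequence, now give

$$\sum_j\pi_jE\phi(1/G_j)\le0,\qquad G_j=c/v_j+\alpha\sum_{i\ge1}\beta^{i-1}\eta_{-i}^2 .$$

Thus $G_j=1$ a.s. for every $j$. This forces $\alpha=0$ and $c=v_j$ for every $j$, which is impossible. □

PROOF OF THEOREM 2.1. The points $(c,1-\beta,\beta)$ satisfy the constraint, so (3.5) holds for the constrained minimum. If $\check\alpha+\check\beta<1$, then the rescaling in the proof of Theorem 1.1 is allowed for $\lambda$ near 1, and (1.3) holds.

By Remark 1.2, the proof of Theorem 1.4(ii) applies on this event. Taking $\epsilon<\kappa-\pi_*$, it yields $\check\alpha+\check\beta>1$ outside an event whose probability tends to 0. Hence $P\{\check\alpha+\check\beta=1\}\to1$. The last assertion of Lemma 3.2, with $y=D-g/2$, keeps $\check\beta$ away from 1. □

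PROOF OF THEOREM 2.2. Condition (1.8) holds with $J=1$. We have $\operatorname{Var}(\xi_0-\xi_{-i})\le2i\tau^2$ for all $\varphi$. Take $\beta=e^{-\tau^2}/2$ and $H=\sum_{i\ge1}\beta^{i-1}X_{-i}^2$. Then $E(He^{-\xi_0})\le2e^{\tau^2}$. For a fixed $m\ge2/\delta$,

$$E\frac{e^{\xi_0}}H\le\beta^{-m}\,E\max_{i\le m}e^{\xi_0-\xi_{-i}}\;E\Big(\sum_{i=1}^m\eta_{-i}^2\Big)^{-1},$$

and the right side is bounded in $\varphi$. By Jensen's inequality, $L(0,1,\beta)\le K$ for a constant $K$ not depending on $\varphi$. Theorem 1.3 gives $\hat L_n\le K+1$ with probability tending to 1.

The logarithm of a window mean is at least $\max(\log X_1^2,\log X_B^2)-\log B$. Hence

$$D_B\ge\tfrac12E|\log X_B^2-\log X_1^2|-\log B\ge\tfrac12E|\xi_B-\xi_1|-\log B .$$

As $\varphi\to1$, the right side tends to $\frac12\tau\sqrt{B-1}\,E|e_0|-\log B$. Fix $B$ so that $D_B>K+2$ for all $\varphi$ near 1, and put $\kappa_1=\Psi(1/B)/4$. By (1.7) and Lemma 3.1(iii), $\hat\Phi_n\ge4\kappa_1$ with probability tending to 1.

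Apply (1.6) with $u=\kappa_1$, and let $C=u^{-1}e^{1+(K+1)/u}$. The density of $\log X_0^2$ is at most $(\operatorname{Var}\xi_0)^{-1/2}$. The ergodic Glivenko–Cantelli theorem therefore gives

$$\hat w_n\le2\kappa_1+(\operatorname{Var}\xi_0)^{-1/2}\log C+o_P(1).$$

Since $\operatorname{Var}\xi_0\to\infty$ as $\varphi\to1$, the result follows from (1.5). □

PROOF OF THEOREM 2.3. Fix $m$, and divide the sample into $m$ intervals $A$ of nearly equal length. Let $R_A$ be the mean of $\hat\varepsilon_t^2$ over $A$. Self-normalizing on $A$ gives

$$\sum_{t\in A}\phi(\hat\varepsilon_t^2)=|A|\,\phi(R_A)+\sum_{t\in A}\phi(\hat\varepsilon_t^2/R_A).$$

Inequality (3.1) is unchanged when all the $h_s$ are multiplied by one constant. Apply it to $R_A\hat h_s$ on the windows contained in $A$. At most $mB$ windows are lost, and $\max_td_t=o_P(n)$ by Lemma 3.1(iv). Thus

$$\hat L_n\ge\sum_A\frac{|A|}n\phi(R_A)+D_{n,B}-BV_n(\hat\theta)-o_P(1).$$

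Here $\hat L_n\le D+o_P(1)$, and $V_n(\hat\theta)=o_P(1)$ by (3.9). Letting $B$ grow and using Lemma 3.1(iii), we get $R_A\to1$ in probability for each $A$. The partial sums of $\hat\varepsilon_t^2$ are monotone in $k$, so the maximum in the theorem is at most $2n/m+o_P(n)$. Since $m$ is arbitrary, the proof is complete. □

It remains to prove the lemmas. Put

$$S_t(\beta)=\sum_{i=1}^{t-1}\beta^{i-1}X_{t-i}^2,\qquad S_{j,t}(\beta)=\sum_{i\ge1}\beta^{i-1}Z_{j,t-i}^2 .$$

For the process (1.10), let $\nu_t=\zeta_t^2-s_t^2$. These are martingale differences, and iterating (1.10) gives

$$(3.8)\qquad s_t^2-1=\alpha_0\sum_{i\ge1}p_0^{i-1}\nu_{t-i},\qquad \zeta_t^2-1=\nu_t+(s_t^2-1).$$

LEMMA 3.1. *Suppose (1.8) holds. Then:*

(i) *$L_n(\theta)\to L(\theta)$ in probability for every $\theta\in\Theta$ with $\beta<1$.*

(ii) *For $\beta,\beta'<1$, the empirical law of $(X_t^2,\ldots,X_{t+B-1}^2,S_t(\beta),S_t(\beta'))$ converges weakly, in probability, to the mixture with weights $\pi_j$ of the corresponding stationary laws. The limit is concentrated on the open positive orthant.*

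(iii) *$D_{n,B}\ge D_B-o_P(1)$ and $\liminf_{B\to\infty}D_B\ge D$, where*

$$D_B=\sum_j\pi_jE\Big\{\log\Big(\frac1B\sum_{s=1}^BZ_{j,s}^2\Big)-\frac1B\sum_{s=1}^B\log Z_{j,s}^2\Big\}.$$

(iv) *$\max_{t\le n}(X_t^2+|\log X_t^2|)=o_P(n)$.*

PROOF. The maximum of $n$ identically distributed integrable variables is $o_P(n)$. Together with (1.8), this gives (iv).

Let $t_j=\min I_j$. For $t\in I_j$, and omitting the argument $\beta$,

$$|S_t-S_{j,t}|\le\beta^{t-t_j}(S_{t_j}+S_{j,t_j})+\sum_{s=t_j}^{t-1}\beta^{t-1-s}|X_s^2-Z_{j,s}^2| .$$

By (iv) and (1.8), the sum of these bounds over $I_j$ is $o_P(n)$. Part (ii) follows by applying the ergodic theorem to bounded Lipschitz functions.

For (i), let $H_{j,t}=c+\alpha S_{j,t}$. Then $|\log h_t-\log H_{j,t}|\le|h_t-H_{j,t}|/c$ and, for any $K>0$,

$$\Big|\frac{X_t^2}{h_t}-\frac{Z_{j,t}^2}{H_{j,t}}\Big|\le\frac{|X_t^2-Z_{j,t}^2|}c+\frac{K|h_t-H_{j,t}|}{c^2}+\frac{Z_{j,t}^21\{Z_{j,t}^2>K\}}c .$$

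Average over $t$, use (1.8) and the ergodic theorem, and let $K\to\infty$.

Finally, $d_t$ is a nonnegative continuous function on the open orthant, so (ii) gives the first part of (iii). The second part follows from the ergodic theorem and Fatou's lemma. □

LEMMA 3.2. *Suppose (1.8) holds. Then $L$ is lower semicontinuous on $\bar\Theta$. For every $\theta\in\bar\Theta$ and $y<L(\theta)$, there is a neighborhood $U$ of $\theta$ such that $P\{\inf_{U\cap\Theta}L_n>y\}\to1$. If $y<D$, the last relation holds for $U=\{\alpha\le1,\ \beta\ge\bar\beta\}$ with some $\bar\beta<1$.*

PROOF. We may assume $y\ge0$. First let $(\alpha,\beta)\ne(0,1)$. Take a box neighborhood

$$U=[c_-,c_+]\times[\alpha_-,\alpha_+]\times[\beta_-,\beta_+]$$

of $\theta$ that does not meet the edge. Put $h_t^\pm=c_\pm+\alpha_\pm S_t(\beta_\pm)$, with the convention that $h_t^+=\infty$ if $\beta_+=1$, $c_+=\infty$ or $\alpha_+=\infty$. Throughout $U\cap\Theta$, and for any $K>0$,

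$$\phi(X_t^2/h_t)\ge K\wedge\big\{\phi(1\wedge X_t^2/h_t^-)+\phi(1\vee X_t^2/h_t^+)\big\}.$$

The right side is a bounded function that is continuous on the open orthant. By Lemma 3.1(ii), its average converges in probability to the corresponding mixed expectation. This expectation is also a lower bound for $L$ on $U$. It increases to $L(\theta)$ as $U$ shrinks and $K\to\infty$. Both assertions follow at $\theta$.

Now consider the edge. Since $\phi(x)\ge x/2-1$, the bound $L_n(\theta)\le y$ implies $1/c\le2(ny+1)/X_1^2$. If also $\alpha\le1$, then

$$\frac1n\log\frac{h_{n+1}}c\le\frac1n\log\Big(1+\frac{2(ny+1)}{X_1^2}\sum_{t=1}^nX_t^2\Big)=o_P(1)$$

by Lemma 3.1(iv). As $r_t\ge\beta$, we have $|\log r_t|\le\log r_t+2\log(1/\beta)$. Thus, for any fixed $y$,

$$(3.9)\qquad V_n(\theta)\le2\log(1/\beta)+o_P(1)\quad\text{uniformly on }\{\theta\in\Theta:\alpha\le1,\ L_n(\theta)\le y\}.$$

Let $y<D$. Choose $B$ with $D_B>y$, and then $\bar\beta<1$ with $2B\log(1/\bar\beta)<D_B-y$. By (3.2), (3.9) and Lemma 3.1(iii), with probability tending to 1 no point of $U=\{\alpha\le1,\beta\ge\bar\beta\}$ has $L_n\le y$.

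Lemma 3.1(i) now gives $L\ge y$ at the points of $U\cap\Theta$ with $\beta<1$. By (3.3), this extends to $c=0$, $\alpha>0$. At all other points of $U$, $L$ equals $D$ or $\infty$. Hence $L$ is lower semicontinuous on the edge as well. □

LEMMA 3.3. *Let $\{\zeta_t\}$ be as in (1.9), and let $0\le c<\infty$, $0<\alpha<\infty$ and $0<\beta<1$. Put $b=1-\beta$, $M=b\sum_{i\ge1}\beta^{i-1}\zeta_{-i}^2$ and $H=c+\alpha M/b$. Then*

$$\ell(c,\alpha,\beta)-D=E\phi\Big(\frac MH\Big)+\frac1\alpha E\phi\Big(1+\frac{\alpha(\zeta_0^2-M)}H\Big)-E\phi(M).$$

PROOF. The value of the filter one step later is $H'=H+\alpha(\zeta_0^2-M)$. Since $\log H$ is integrable, stationarity gives $E\log(H'/H)=0$. Hence

$$E\phi(H'/H)=\alpha E\{(\zeta_0^2-M)/H\}.$$

Both sides are well defined, possibly as $+\infty$, because $M/H$ is bounded. On the other hand,

$$\ell-D=E\frac{\zeta_0^2}H-1+E\log H=E\frac{\zeta_0^2-M}H+E\phi\Big(\frac MH\Big)+E\log M .$$

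Finally, $E\log M=-E\phi(M)$, since $EM=1$. □

LEMMA 3.4. *Suppose (1.10) and (1.11) hold, and let $b=1-\beta\to0$. Let $\beta_0$ and the innovations be fixed, and let $\alpha_0$ either be fixed or tend to 0. Assume that $E|\zeta_0|^{4+\delta}$ stays bounded. Let $\gamma$ and $\varrho$ refer to the limiting process. Then $M\to1$ in probability, and*

$$\frac{E\phi(M)}b\to\frac{\gamma(1+2\varrho)}4,\qquad \frac1{b^2}E\phi\Big(1+\frac{b(\zeta_0^2-M)}M\Big)\to\frac\gamma2 .$$

PROOF. By (3.8), $M-1=\sum_{i\ge1}a_i\nu_{-i}$ with

$$\sum_ia_i^2\le b\Big(1+\frac{\alpha_0}{1-p_0}\Big)^2 .$$

Burkholder's inequality shows that $(M-1)/\sqrt b$ is bounded in $L^{2+\delta/2}$. In particular, $M\to1$ in probability.

Let $\gamma_i=\operatorname{Cov}(\zeta_0^2,\zeta_i^2)$. By (3.8), these covariances are summable. When $\alpha_0\to0$, also $\sum_{i\ge1}|\gamma_i|\to0$ and $\zeta_0^2\to\eta_0^2$ in $L^2$. In both cases,

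$$(3.10)\qquad \frac{E(M-1)^2}b=\frac1{1+\beta}\Big(\gamma_0+2\sum_{i\ge1}\beta^i\gamma_i\Big)\to\frac{\gamma(1+2\varrho)}2 .$$

Next, $\zeta_t^2\ge(1-p_0)\eta_t^2$, and the weights $b\beta^{i-1}$ sum to 1. The weighted arithmetic–geometric mean inequality and Jensen's inequality give, whenever $2mb\le\delta$,

$$EM^{-m}\le(1-p_0)^{-m}\prod_{i\ge1}E|\eta_0|^{-2mb\beta^{i-1}}\le(1-p_0)^{-m}\big(E|\eta_0|^{-\delta}\big)^{2m/\delta}.$$

So every negative moment of $M$ is eventually bounded.

We have $\phi(x)\le(x-1)^2/x$ for all $x>0$, and $\phi(x)\sim(x-1)^2/2$ as $x\to1$. By Hölder's inequality, $\phi(M)/b$ and $(M-1)^2/(2b)$ are uniformly integrable. Their difference tends to 0 in probability. The first limit therefore follows from (3.10).

For the second limit, the integrand is at most $(\zeta_0^2/M-1)^2/\beta$, which is uniformly integrable by Hölder's inequality. The integrand converges in probability to $(\zeta_0^2-1)^2/2$ for the limiting process, and this variable has mean $\gamma/2$. □
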